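# A short proof of Gateva-Ivanova's theorem on quantum binomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gateva-Ivanova proved that eight conditions on a quantum binomial algebra are equivalent, among them the Yang–Baxter equation and being an Artin–Schelter regular PBW algebra. She also showed that they imply that the algebra is a Koszul Noetherian domain. We give a short proof of the whole theorem, over any field and with arbitrary coefficients. We assume no result about binomial algebras or set-theoretic solutions. In particular, we prove Rump's decomposition theorem along the way.

## 1. The theorem

Let $K$ be a field, $X$ a set of $n\ge1$ letters, and $V=KX$. The words of length $m$ form a basis of $V^{\otimes m}$. Let $\Re$ be a set of binomials $xy-c\,y'x'$, with $c\in K^\times$, in which no square $xx$ occurs and no word occurs twice. For each such binomial put
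$$r(xy)=y'x',\quad r(y'x')=xy,\qquad R(xy)=c\,y'x',\quad R(y'x')=c^{-1}xy,$$
and let $r$ and $R$ fix the other words of length two. This defines an involution $r$ of $X^2$ and a linear involution $R$ of $V^{\otimes2}$. We write $r_i$ and $R_i$ for these maps acting in positions $i,i+1$ of a longer word.

Write $r(xy)=\sigma_x(y)\,\tau_y(x)$. The algebra $A=K\langle X\rangle/(\Re)$ is a **quantum binomial algebra** if all the maps $\sigma_x,\tau_x:X\to X$ are bijective. Its relations span $L=\operatorname{im}(1-R)$, and its Koszul dual is $A^!=T(V^*)/(L^\perp)$.

We use the terminology of [G12].

* $A$ is **PBW** if $\Re$ is a Gröbner basis for the degree-lexicographic order given by some total order on $X$. Equivalently, the *normal* words, those containing no leading word of a relation, form a basis of $A$.
* $A$ is a **binomial skew polynomial ring** if it is PBW for an order in which the relations can be rescaled to read $xy-c\,y'x'$ with $x>y$, $x>y'$ and $y'<x'$, and every descending and every ascending word of length two occurs.
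* $A$ is **Artin–Schelter regular** if it has polynomial growth, has finite global dimension $d$, and is Gorenstein: $\operatorname{Ext}^i_A(K,A)$ is $K$ for $i=d$ and zero otherwise.
* $A^!$ is a **quantum Grassmann algebra** if $\dim A^!_j=\binom nj$ for all $j$ and $A^!$ is Frobenius, meaning that the products $A^!_j\times A^!_{n-j}\to A^!_n$ are perfect pairings.

**Theorem** (Gateva-Ivanova [G12, Theorem 1.2]). *For a quantum binomial algebra $A$ the following are equivalent.*

1. *$A$ is PBW and has finite global dimension.*
2. *$A$ is PBW and has polynomial growth.*
3. *$A$ is PBW and Artin–Schelter regular.*
4. *$R$ satisfies the Yang–Baxter equation $R_1R_2R_1=R_2R_1R_2$.*
5. *$A$ is a binomial skew polynomial ring for some order on $X$.*
6. *$\dim A_3=\binom{n+2}3$, or equivalently $\dim A^!_3=\binom n3$.*
7. *The Hilbert series of $A$ is $(1-z)^{-n}$.*
8. *$A^!$ is a quantum Grassmann algebra.*

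*Each of them implies that $A$ is Koszul and is a left and right Noetherian domain.*

The proof also shows that these conditions are equivalent to "$A$ is PBW" alone.

### Previous work

The proof in [G12] combines an orbit count in degree three with four further ingredients:

* a study of PBW algebras through Ufnarovski graphs and Anick's resolution;
* the existence of a skew polynomial order [G04a, Theorem 2.26], which rests on Rump's decomposition theorem [Ru];
* the equivalence (4)⇔(5) with coefficients, and the Frobenius property of $A^!$, from [G04b];
* the Noetherian domain property from [GV], where the absence of zero divisors comes from theorems of Stafford–Zhang and Levasseur and a reduction to finite fields.

Parts of the theorem were later extended in [G21]. I know of no shorter proof of the full statement in the literature.

### What is new

The contribution is the proof. It has three main simplifications.

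* A count of normal words of length three (Lemma 2) replaces the whole analysis of growth and global dimension. That "PBW" alone suffices can also be deduced from [G12] and the growth theorem of [GJO].
* A single change of basis turns all the $R_i$, coefficients included, into ordinary flips (Lemma 3). The Hilbert series and the Frobenius property are then read off from the symmetric and exterior algebras, before any order on $X$ has been found.
* A rank count shows that $A$ is a domain (Proposition 7). It needs no PI theory, Auslander condition or reduction to finite fields.

Several ideas are borrowed. Lemma 1 is a shortened form of the orbit count in [GV, §2] and [G12, §4]. The map $J$ of Section 3 comes from [GV] and [ESS]. The finite group of Section 4 appears in [De], and the use of Hall's theorem to prove solvability goes back to [ESS]; see also [LRV]. Proposition 5 is Rump's theorem, and I claim no priority for the method used to prove it. The subalgebra $B$ of Section 5 is used in [GV]. The rank count adapts a classical device; compare [Wa] and [ATV].

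### Results assumed

Beyond elementary algebra, we use three general facts.

**(F1)** A PBW algebra is Koszul [Pr], [PP, Chapter 4]. If $A$ is Koszul and $A^!$ is Frobenius with top degree $n$, then $A$ has global dimension $n$ and is Gorenstein [Sm, §5].

**(F2)** A finite group that has a $p$-complement for every prime $p$ is solvable (P. Hall). A maximal subgroup of a finite solvable group has prime power index [Ro, §§9.1, 5.4].

**(F3)** A quantum affine space $K\langle z_1,\dots,z_n\rangle/(z_jz_i-q_{ij}z_iz_j: i<j)$, with $q_{ij}\in K^\times$, is a left and right Noetherian domain. It therefore has a division ring of fractions [MR, Chapters 1–2].

## 2. Two counts in degree three

Since $r(xx)=xx$ and the maps $\sigma_x,\tau_y$ are injective,
$$\sigma_x(y)=x\iff x=y\iff\tau_y(x)=y.\tag{2.1}$$
In particular, $r$ fixes only the squares, so $\dim L=\binom n2$. Since $r^2=1$, we also have
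$$r(xy)=y'x'\ \Longrightarrow\ \sigma_x(y)=y'\ \text{ and }\ \sigma_{y'}(x')=x.\tag{2.2}$$

The space $A^!_3$ is dual to $(L\otimes V)\cap(V\otimes L)$, so
$$\dim A_3=n^3-2n\binom n2+\dim A^!_3=n^2+\dim A^!_3.$$
As $\binom{n+2}3=n^2+\binom n3$, the two forms of (6) agree.

**Lemma 1.** *We have $\dim A_3\le\binom{n+2}3$. If equality holds, then $R$ satisfies the Yang–Baxter equation.*

*Proof.* Suppose that $r_1r_2(xyz)=r_2r_1(xyz)$. The first letters give $\sigma_x\sigma_y(z)=\sigma_x(y)$, and the last letters give $\tau_z(y)=\tau_z\tau_y(x)$. By (2.1), $x=y=z$. So $r_1$ and $r_2$ commute only at the words $xxx$.

Form a graph on $X^3$ by joining $w$ to $r_iw$ with an edge of colour $i$ whenever $r_iw\ne w$. Its components are isolated vertices, paths and even cycles, where a double edge counts as a cycle. The isolated vertices are the $n$ words $xxx$. The ends of the paths are the $2n(n-1)$ words $xxy$ and $xyy$ with $x\neq y$, so there are $n(n-1)$ paths.

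The maps $r_1,r_2$ would commute on a path with two vertices, or on a cycle with two or four. Hence every path has at least three vertices and every cycle at least six. The number of cycles is therefore at most
$$\tfrac16\bigl(n^3-n-3n(n-1)\bigr)=\binom n3.$$
Words in the same component are proportional in $A$, so
$$\dim A_3\le n+n(n-1)+\binom n3=\binom{n+2}3.$$

If equality holds, then every path has three vertices, every cycle has six, and no word of length three vanishes in $A$. The first two facts give $(r_1r_2)^3=1$, so $(R_1R_2)^3w=\lambda_ww$ for each word $w$ and some scalar $\lambda_w$. Applying $R_i$ does not change the image of a tensor in $A$, so the third fact gives $\lambda_w=1$. Thus $(R_1R_2)^3=1$, which is the Yang–Baxter equation. ∎

**Lemma 2.** *If $A$ is PBW, then $\dim A_3\ge\binom{n+2}3$.*

*Proof.* For $x\ne y$, the word $xy$ shares its relation with a word whose first letter is $\sigma_x(y)\neq x$. Squares are normal. Hence $xy$ is normal exactly when $\sigma_x(y)\ge x$.

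As $\sigma_x$ is bijective, the number of such $y$ is $d(x)=|\{t\in X:t\ge x\}|$. The function $d$ takes each of the values $1,\dots,n$ once. A sum of $j$ distinct positive integers is at least $\binom{j+1}2$, so counting the normal words $xyz$ gives
$$\dim A_3=\sum_{x}\ \sum_{y:\ xy\text{ normal}}d(y)\ \ge\ \sum_x\binom{d(x)+1}2=\binom{n+2}3.\qquad∎$$

## 3. Turning $R$ into the flip

*Throughout Sections 3–5 we assume that $R$ satisfies the Yang–Baxter equation.*

Ignoring scalars gives $r_1r_2r_1=r_2r_1r_2$. Comparing first letters in this identity shows that
$$r(xy)=y'x'\ \Longrightarrow\ \sigma_x\sigma_y=\sigma_{y'}\sigma_{x'}.\tag{3.1}$$
For a word $w=x_1\cdots x_m$, put $\sigma_w=\sigma_{x_1}\cdots\sigma_{x_m}$ and
$$J(w)=t_1\cdots t_m,\qquad t_i=\sigma_{x_1}\cdots\sigma_{x_{i-1}}(x_i).$$
The $x_i$ can be recovered successively from the $t_i$, so $J$ is a permutation of $X^m$. Let $s_i$ be the ordinary flip of positions $i,i+1$.

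**Lemma 3.** *For each $m$ there is a linear automorphism $\Phi$ of $V^{\otimes m}$ such that $\Phi R_i=s_i\Phi$ for all $i$, and $\Phi(w)\in K^\times J(w)$ for all words $w$.*

*Proof.* Let $w=u\,xy\,v$, with $x$ in position $i$, and let $r(xy)=y'x'$. In positions $i,i+1$, the word $J(w)$ has the letters $\sigma_u(x),\sigma_u(y')$. By (2.2), $J(r_iw)$ has the letters $\sigma_u(y'),\sigma_u(x)$ there. By (3.1), the other letters agree. Thus $Jr_i=s_iJ$.

The $R_i$ satisfy the Coxeter relations. They therefore define an action $*$ of the symmetric group $S_m$ on $V^{\otimes m}$, in which $s_i$ acts as $R_i$. By the first paragraph,
$$\pi*J^{-1}(t)\in K^\times J^{-1}(\pi t)\qquad(\pi\in S_m,\ t\in X^m).\tag{3.2}$$

In each class of words under rearrangement, choose a word $t$ in which equal letters stand together. Its stabilizer in $S_m$ is generated by the $s_i$ that fix it. For each such $i$, the word $J^{-1}(t)$ is fixed by $r_i$, and hence by $R_i$. So the formula
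$$\Psi(\pi t)=\pi*J^{-1}(t),$$
with $t$ running over the chosen words, gives a well-defined linear map $\Psi$. It satisfies $\Psi s_i=R_i\Psi$ by construction. By (3.2) it sends each word $w$ into $K^\times J^{-1}(w)$, so it is invertible. Take $\Phi=\Psi^{-1}$. ∎

Let $\mathbb N^X$ be the free commutative monoid on $X$, written additively. Permutations of $X$ act on it additively. Define the **content** $[w]\in\mathbb N^X$ of a word $w$ to be the sum of the letters of $J(w)$. For each $a\in\mathbb N^X$, choose a word $w_a$ of content $a$.

Since $Jr_i=s_iJ$, words with the same content are connected by the maps $r_i$. By (3.1), $\sigma_w$ therefore depends only on $a=[w]$, and we denote it by $\sigma_a$. The definition of $J$ gives
$$[uv]=[u]\circ[v],\qquad\text{where}\quad a\circ b=a+\sigma_a(b).$$
Hence $(\mathbb N^X,\circ)$ is a monoid with identity $0$, and $\sigma_{a\circ b}=\sigma_a\sigma_b$.

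**Corollary 4.** *The words $w_a$ form a basis of $A$, and $w_aw_b\in K^\times w_{a\circ b}$ in $A$. Conditions (7) and (8) hold.*

*Proof.* We have $A_m=V^{\otimes m}/\sum_i\operatorname{im}(1-R_i)$. So $\Phi$ induces a linear isomorphism $A_m\to\operatorname{Sym}^mV$, which sends each word $w$ to a nonzero multiple of the monomial with exponent $[w]$. This proves the first sentence and (7).

Dually, $A^!_m=(V^*)^{\otimes m}/\sum_i\ker(1-R_i^*)$. With $s_i$ in place of $R_i$, this quotient is $\bigwedge^mV^*$, in every characteristic. So the inverse transpose of $\Phi$ induces an isomorphism $A^!_m\to\bigwedge^mV^*$. It sends the dual basis element $w^*$ to a nonzero multiple of $t_1^*\wedge\dots\wedge t_m^*$, where $J(w)=t_1\cdots t_m$.

Identify each subset of $X$ with the sum of its elements. Then $w^*\ne0$ in $A^!$ exactly when $[w]$ is a subset of $X$, and the elements $w_S^*$ with $S\subseteq X$ form a basis of $A^!$. In particular, $\dim A^!_j=\binom nj$.

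Consider the square matrix of products $w_S^*w_T^*$ with $|S|=j$ and $|T|=n-j$. An entry is nonzero exactly when $S\circ T=X$, that is, when $\sigma_S(T)=X\setminus S$. Each $S$ has exactly one such $T$. Conversely, $S\circ T=X$ gives $\sigma_S=\sigma_X\sigma_T^{-1}$, so $T$ determines $S=X\setminus\sigma_X\sigma_T^{-1}(T)$. The matrix has exactly one nonzero entry in each row and at most one in each column, so the pairing is perfect. ∎

We record two more properties of $\sigma_a$. Since $J(x^j)=x^j$, we have
$$\sigma_{jx}=\sigma_x^{\,j},\quad\text{and this permutation fixes }x.\tag{3.3}$$
Put $N=n!$. Then $\sigma_{Nx}=1$, so $\sigma_{Nx+b}=\sigma_{(Nx)\circ b}=\sigma_b$. Hence
$$\sigma_b\text{ depends only on }b\text{ modulo }N.\tag{3.4}$$

## 4. Ordering the generators

**Proposition 5** (Rump [Ru]). *If $n>1$, the group generated by the $\sigma_x$ is not transitive on $X$.*

*Proof.* By (3.4), the operation $\circ$ descends to $M=(\mathbb Z/N)^X$. Each map $b\mapsto a\circ b$ is a bijection of $M$, so $(M,\circ)$ is a group of order $N^n$. It acts on $X$ through $a\mapsto\sigma_a$.

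For a divisor $d$ of $N$, the set $dM$ of additive multiples of $d$ is closed under $\circ$. It is therefore a subgroup, of order $(N/d)^n$. It is generated by the elements $dx$ with $x\in X$, because
$$a+dy=a\circ\bigl(d\,\sigma_a^{-1}(y)\bigr)\qquad(y\in X).$$

Given a prime $p$, write $N=p^ed$ with $p\nmid d$. Then $p^eM$ is a $p$-complement and $dM$ is a Sylow $p$-subgroup. By (F2), $M$ is solvable. By (3.3), for every $p$ it has a Sylow $p$-subgroup generated by elements that each fix a point of $X$.

Suppose that $M$ is transitive on $X$. Choose a maximal subgroup $H$ containing a point stabilizer, so that there is an $M$-equivariant map $X\to M/H$. By (F2), $|M/H|$ is a power of some prime $p$. Let $P$ be the Sylow $p$-subgroup just described. Each of its generators fixes a point of $M/H$. Moreover $P$ is transitive on $M/H$, because $P$ and $H$ have coprime indices.

The stabilizers in $P$ of the points of $M/H$ are thus conjugate proper subgroups that together generate $P$. This is impossible: one of them lies in a maximal subgroup of the $p$-group $P$, which is normal and so contains them all. ∎

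**Corollary 6.** *$A$ is a binomial skew polynomial ring.*

*Proof.* We first show, by induction on $n$, that $X$ has a total order such that
$$\sigma_x(y)<x\iff y<x\qquad(x,y\in X).\tag{4.1}$$
The case $n=1$ is trivial. For $n>1$, Proposition 5 splits $X$ into nonempty sets $Y$ and $Z$ that are invariant under all the $\sigma_x$. By (2.2), $r$ preserves $Y^2$ and $Z^2$. So the relations within each part define a quantum binomial algebra satisfying the Yang–Baxter equation.

Order $Y$ and $Z$ by induction, and put $Y$ below $Z$. If $x$ and $y$ lie in the same part, (4.1) holds by induction. Otherwise it holds because $\sigma_x(y)$ lies in the same part as $y$.

Now let $x>y$ and $r(xy)=y'x'$. By (4.1), $y'<x$. Since $\sigma_{y'}(x')=x>y'$ and $x'\ne y'$, (4.1) also gives $x'>y'$. So $r$ maps the $\binom n2$ descending words injectively, hence bijectively, to the $\binom n2$ ascending words, and the relations have the required shape.

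The normal words are therefore the nondecreasing words. They span $A$, and by (7) their number in each degree $m$ is $\dim A_m$. Hence they form a basis. ∎

## 5. Noetherianity and zero divisors

**Proposition 7.** *$A$ is Koszul, Artin–Schelter regular of global dimension $n$, and a left and right Noetherian domain.*

*Proof.* By Corollaries 4 and 6, $A$ is PBW with polynomial growth, and $A^!$ is Frobenius with top degree $n$. So (F1) gives the first two assertions.

By (3.4), $\sigma_{Na}=1$ for all $a\in\mathbb N^X$. Corollary 4 then gives
$$w_{Na}\,w_b\in K^\times w_{Na+b},\qquad w_b\,w_{Na}\in K^\times w_{b+N\sigma_b(a)}.$$
Let $B$ be the span of the $w_{Na}$. By the first formula, the elements $x^N$ commute up to nonzero scalars, and the ordered monomials in them form a basis of $B$. So $B$ is a quantum affine space.

The two formulas also show that $A$ is free both as a left and as a right $B$-module. In each case a basis consists of the $N^n$ words $w_b$ for which all coordinates of $b$ are less than $N$. By (F3), $A$ is left and right Noetherian.

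Let $D$ be the division ring of fractions of $B$. For a finitely generated left $A$-module $E$, put $\operatorname{rk}E=\dim_D(D\otimes_BE)$. Rank is additive in exact sequences, and $\operatorname{rk}A=N^n$. Two observations apply to any nonzero graded left ideal $I$ of $A$.

* Its rank is positive, because $I$ lies in a free $B$-module and so contains a copy of $B$.
* Its rank is a multiple of $N^n$. Indeed, $A$ is connected graded, Noetherian and of finite global dimension, so $I$ has a finite resolution by finitely generated free $A$-modules.

Thus $\operatorname{rk}I\ge N^n$.

Now let $f\ne0$ be homogeneous, and let $I$ be its left annihilator. The exact sequence $0\to I\to A\to Af\to0$ gives
$$\operatorname{rk}I+\operatorname{rk}Af=N^n.$$
Both $I$ and $Af$ are graded left ideals and $Af\neq0$, so $I=0$. Hence a product of nonzero homogeneous elements is nonzero. Taking components of highest degree shows that $A$ is a domain. ∎

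## 6. Proof of the theorem

Each of (1), (2), (3) and (5) includes the statement that $A$ is PBW, which implies (6) by Lemmas 1 and 2. Conditions (7) and (8) imply (6) trivially. Condition (6) implies (4) by Lemma 1.

Conversely, (4) implies (7) and (8) by Corollary 4, and (5) by Corollary 6. By Proposition 7 it then implies (3), hence (1) and (2), and it implies that $A$ is a Koszul Noetherian domain. ∎
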